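\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\nub}{nub}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{Contraction groups in strongly transitive\\ automorphism groups of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a closed, strongly transitive group of automorphisms of a thick, locally finite building whose type is irreducible and neither spherical nor affine. We prove that if $h\in G$ is not topologically periodic, then the contraction groups of $h$ and $h^{-1}$ intersect non-trivially, and so are not closed. No root groups are assumed to exist. We also settle the remaining types for Kac--Moody groups over finite fields, and thereby list all closed contraction groups in their geometric completions. In rank two the answer depends on congruences between the Cartan matrix and the order of the field.
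\end{abstract}

\section{Introduction}

Let $h$ be an element of a metrizable, totally disconnected, locally compact group $G$. The \textbf{contraction group} of $h$ is
\[
U_h:=\{x\in G : h^kxh^{-k}\to e \text{ as } k\to+\infty\}.
\]
It is closed precisely when the compact group $\nub(h):=\overline{U_h}\cap\overline{U_{h^{-1}}}$ is trivial \cite{BW}. This is the case for all elements of a linear group over a local field. It is also the case when $h$ is topologically periodic, that is, when $\langle h\rangle$ is relatively compact, for then $U_h$ is trivial.

Baumgartner, Ramagge and R\'emy \cite{BRR} studied the geometric completion of a Kac--Moody group over a finite field whose Weyl group is irreducible and neither finite nor affine. They showed that $U_h$ is closed only for topologically periodic $h$, by finding a root group inside $U_h\cap U_{h^{-1}}$. Their theorem extends to groups with a locally finite twin root datum, under the hypothesis that the root groups are contractive. We show that neither this hypothesis nor the root groups themselves are needed. Throughout, strong transitivity refers to the complete system of apartments.

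\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a thick, locally finite building whose type is irreducible and neither spherical nor affine. Let $G$ be a closed, strongly transitive group of type-preserving automorphisms of $X$, and suppose that $h\in G$ is not topologically periodic.
\begin{enumerate}
\item The group $U_h\cap U_{h^{-1}}$ is not trivial. In particular, $U_h$ is not closed.
\item Let $\A$ be an apartment containing an axis $l$ of $h$. Let $\Omega$ be the intersection of the roots $\alpha$ of $\A$ that contain $l$ and satisfy $d(l(t),\partial\alpha)\to\infty$ as $t\to\pm\infty$. Then $\Omega\neq\A$, and the orbit of $\A$ under $\nub(h)$ is the set of all apartments containing $\Omega$.
\end{enumerate}
\end{theorem}

The theorem applies to the completion of every group with a locally finite twin root datum of such a type. This includes Bischof's examples \cite{Bi}, which violate the fixed point condition (FPRS) used in \cite{BRR} to obtain contractive root groups.

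It was conjectured in \cite{BRR} that contraction groups in complete Kac--Moody groups are closed whenever the Weyl group is affine. This holds in rank at least three (Proposition~\ref{prop:affine}). Our second result says exactly when it holds in rank two.

\begin{theorem}[rank two]\label{thm:rank2}
Let $\overline G$ be the geometric completion of a Kac--Moody group over a finite field $\F_q$ of characteristic $p$, with matrix $\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$, where $a\ge b\ge1$ and $ab\ge4$. Consider the conditions:
\begin{itemize}
\item[\textup{(i)}] $b\ge2$, or $p$ divides $a$;
\item[\textup{(ii)}] there are integers $r,s$ with $a\equiv p^r+p^s$ and $b\equiv p^{-r}+p^{-s}$ modulo $q-1$.
\end{itemize}
If $(a,b)=(4,1)$, or if both \textup{(i)} and \textup{(ii)} hold, then all contraction groups in $\overline G$ are closed. In every other case, $U_h$ is closed only for topologically periodic $h$.
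\end{theorem}

The family $b=1$, $a\ge5$ was singled out in \cite{BRR}. For it, contraction groups are closed if and only if $q$ is even and $a\equiv4$ modulo $2(q-1)$. So the conjecture fails in general.

\begin{corollary}[all Kac--Moody groups]\label{cor:KM}
Let $h$ belong to the geometric completion of a Kac--Moody group over a finite field. Then $U_h$ is closed if and only if each irreducible factor of the building on which $h$ is hyperbolic is either affine of rank at least three, or of rank two with $(a,b)=(4,1)$ or with \textup{(i)} and \textup{(ii)}.
\end{corollary}

The closest earlier work is that of Bischof and Marquis \cite{BM}. They compute the nub of every element of a maximal Kac--Moody group in terms of real and imaginary root groups, and they bound it from above and below in completions of general twin root data. Part~2 of the Main Theorem is a counterpart, for groups without root groups, of the real-root part of their description.

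In rank two, Marquis \cite[Theorem~E]{Ma14} proved that contraction groups in the maximal group are not closed when $ab>4$. For the geometric completion his statement is conditional, and exceptional isomorphisms \cite[Lemma~4.5]{Ma19} show that the answer there must involve $q$. To obtain it we use the connection between closed contraction groups and Moufang sets found by Caprace and De Medts \cite{CDM}. The necessity of (ii), when (i) holds, rests on a classification theorem from the preprint \cite{CG} of Caprace and Gr\"uninger; nothing else in this paper depends on that theorem.

We have not been able to decide whether Weyl-transitivity, the setting of \cite{BPR}, already forces contraction groups to be non-closed. Weyl-transitivity is a condition on pairs of chambers. Section~\ref{sec:quad} shows that the same condition on quadruples suffices.

\section{Framework}

Buildings are thick, locally finite and of finite rank, and automorphisms preserve types. We regard a building $X$, its apartments and its roots as sets of chambers. Points and geodesics belong to the Davis realization. An automorphism is topologically periodic if and only if it is not hyperbolic \cite[Section~3]{BRR}. Every geodesic line lies in an apartment, since each of its segments does and $X$ is locally finite.

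We use the following standard facts \cite[Chapters~4--6]{AB}.
\begin{itemize}
\item[(B1)] Any two apartments are isomorphic by a map that fixes their intersection pointwise. An isomorphism between apartments that fixes one common chamber fixes all common chambers. In a strongly transitive group, every isomorphism between apartments is induced by a group element.
\item[(B2)] Let $\alpha$ be a root and $P$ a panel on its wall. Each chamber of $P\setminus\alpha$ lies in an apartment containing $\alpha$. Hence, in a strongly transitive group, the fixator $\Fix(\alpha)$ is transitive on $P\setminus\alpha$.
\end{itemize}

The next lemma adapts the folding argument of \cite[Section~5]{BRR}.

\begin{lemma}[folding]\label{lem:fold}
Let $\Omega$ be a non-empty subset of an apartment $\A$, and let $K\le\Aut(X)$ be closed. Assume that for each root $\alpha\supseteq\Omega$ of $\A$ and each panel $P$ on its wall, the fixator of $\alpha$ in $K$ is transitive on $P\setminus\alpha$. Then the fixator of $\Omega$ in $K$ is transitive on the apartments containing $\Omega$.
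\end{lemma}

\begin{proof}
Let $\A'\supseteq\Omega$ be an apartment. List the chambers of $\A$ as $d_0,d_1,\dots$ by distance from some $d_0\in\Omega$. Suppose that $g\in K$ fixes $\Omega$ and that $C:=g\A'\cap\A$ contains $d_0,\dots,d_{i-1}$ but not $d_i$. The chamber $d_i$ shares a panel $P$ with some $d_j$, $j<i$. Let $\alpha$ be the root containing $d_j$ but not $d_i$. Since $C$ is convex, $\Omega\subseteq C\subseteq\alpha$. Some $u\in K$ fixing $\alpha$ moves the chamber of $g\A'\cap P$ other than $d_j$ to $d_i$. Then $ug\A'$ contains $d_0,\dots,d_i$. The elements obtained by repeating this step lie in a compact group, and any accumulation point maps $\A'$ to $\A$.
\end{proof}

The \textbf{geometric completion} $\overline G$ of a group $G$ with a locally finite twin root datum is the closure of its image in the automorphism group of its positive building. It is strongly transitive: apply the lemma with $\Omega$ a single chamber, using the root groups.

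The \textbf{parabolic group} $P_h$ consists of the $x$ for which $\{h^kxh^{-k}:k\ge0\}$ is relatively compact. It normalizes $U_h$. A subgroup is \textbf{$h$-stable} if $h$ normalizes it. We need two facts from \cite[Section~3]{BW} and \cite{Wi}.
\begin{itemize}
\item[(N1)] The group $\nub(h)$ is compact and $h$-stable, and $U_h\cap P_{h^{-1}}$ is a dense subgroup of it.
\item[(N2)] The group $\nub(h)$ has no proper open $h$-stable subgroup. If $M$ is a compact $h$-stable subgroup, then the intersection of the open $h$-stable subgroups of $M$ is contained in $\nub(h)$.
\end{itemize}

\section{Geometric description of the nub}\label{sec:nub}

In this section the type of $X$ is arbitrary, and $G\le\Aut(X)$ is closed and strongly transitive. We first replace a hyperbolic element by a lift of an element of the Weyl group; compare \cite{BPR,BM}.

\begin{lemma}[reduction to the Weyl group]\label{lem:reduce}
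Let $h\in\Aut(X)$ be hyperbolic, with an axis $l$ in an apartment $\A$. Some automorphism $w$ of $\A$ acts on $l$ as $h$ does. If $n\in G$ induces $w$, then $U_n=U_h$ and $U_{n^{-1}}=U_{h^{-1}}$ in $\Aut(X)$.
\end{lemma}

\begin{proof}
To obtain $w$, compose $h\colon\A\to h\A$ with an isomorphism $h\A\to\A$ that fixes $l$. The fixator $K$ of $l$ in $\Aut(X)$ is compact and $h$-stable, and it contains $nh^{-1}$. Hence $n^k\in Kh^k$ for all $k\in\Z$. Conjugation by elements of a compact set does not affect convergence to $e$.
\end{proof}

Fix $h\in G$ and $l,\A,w,n$ as in the lemma. We call a root $\alpha$ of $\A$
\begin{itemize}
\item \textbf{periodic} if its $\langle w\rangle$-orbit is finite;
\item \textbf{transverse} if, for each chamber $d$ of $\A$, its wall separates $w^kd$ from $w^{-k}d$ for all large $k$;
\item \textbf{remote} if each chamber of $\A$ lies in $w^k\alpha$ for all but finitely many $k\in\Z$.
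\end{itemize}
Thus $\alpha$ is remote if and only if $l(t)$ lies in $\alpha$ for large $|t|$, at a distance from $\partial\alpha$ that tends to infinity. Open half-apartments are convex, so all of $l$ then lies in the interior of $\alpha$. Let $\Omega$ be the intersection of the remote roots, with $\Omega=\A$ if there are none. This is the set in the Main Theorem. It is $w$-invariant, and it contains the chambers of $\A$ that meet $l$.

\begin{lemma}[the set $\Omega$]\label{lem:omega}
\begin{enumerate}
\item Every root is periodic, transverse, remote, or opposite to a remote root.
\item Every root containing $\Omega$ is remote.
\item For each $d\in\Omega$ there is $k\ge1$ such that $d$ lies on a minimal gallery from $w^{-ik}d$ to $w^{jk}d$ for all $i,j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $\alpha$ is not periodic. Only finitely many walls separate two given chambers $d,d'$. Hence $w^kd$ and $w^kd'$ lie on the same side of $\partial\alpha$ for almost all $k$. Taking $d'=wd$, we see that this side is eventually constant as $k\to+\infty$, and likewise as $k\to-\infty$. Neither limit depends on $d$.

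2. A root $\alpha\supseteq\Omega$ is not transverse, because $\Omega$ is $w$-invariant, and $-\alpha$ is not remote, because $\Omega\neq\varnothing$. Suppose that $\alpha$ is periodic. The reflection $r_\alpha$ then commutes with a positive power of $w$. This power has the same remote roots as $w$, so $r_\alpha\Omega=\Omega$. That contradicts $\Omega\subseteq\alpha$.

3. A wall separating two chambers of $\langle w\rangle d$ separates some $w^jd$ from $w^{j+1}d$. These walls therefore form finitely many $\langle w\rangle$-orbits. Since $\langle w\rangle d\subseteq\Omega$, each of them is periodic or transverse. Choose for $k$ a multiple of the periods of the periodic ones. Take it so large that, for each transverse one, the side on which $w^jd$ lies is constant to the left and to the right of some half-open interval of length $k$. The sequence $(w^{jk}d)_{j\in\Z}$ then crosses each wall at most once.
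\end{proof}

\begin{proposition}[the orbit of an apartment under the nub]\label{prop:orbit}
The group $\nub(h)$ fixes $\Omega$ pointwise and is transitive on the apartments containing $\Omega$. Equivalently,
\[
\Fix(\Omega)=\nub(h)\cdot\Fix(\A).
\]
\end{proposition}

\begin{proof}
Write $N=\nub(h)=\nub(n)$, $M=\Fix(\Omega)$ and $L=\Fix(\A)$. These groups are compact and $n$-stable. By (B1), $M$ is transitive on the apartments containing $\Omega$, and the stabilizer of $\A$ in $M$ is $L$.

Let $d\in\Omega$, and take $k$ as in part~3 of Lemma~\ref{lem:omega}. The $N$-orbits of the chambers $n^jd$ all have the same finite size $m$. The fixator in $N$ of the two chambers $n^{\pm jk}d$ has index at most $m^2$, and it fixes $n^{ik}d$ for $|i|\le j$. These fixators decrease with $j$, so they are eventually constant. Thus the fixator of $\langle n^k\rangle d$ is open in $N$, and hence so is that of $\langle n\rangle d$. The latter is $n$-stable, so it equals $N$ by (N2). This proves $N\le M$.

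Now let $O$ be an open, normal, $n$-stable subgroup of $M$. Then $OL$ is an open $n$-stable subgroup of $M$. As $F$ ranges over the finite subsets of $\A$, the compact groups $\Fix(\Omega\cup F)$ decrease to $L$. So $\Fix(\Omega\cup F)\le OL$ for some $F$. If $\alpha$ is remote, then $n^k\alpha\supseteq\Omega\cup F$ for large $k$. Hence $\Fix(n^k\alpha)\le OL$, and conjugating by $n^{-k}$ gives $\Fix(\alpha)\le OL$. By part~2 of Lemma~\ref{lem:omega}, this holds for every root containing $\Omega$. Now (B2) and Lemma~\ref{lem:fold} show that $OL$ is transitive on the apartments containing $\Omega$. Therefore $OL=M$.

Every open $n$-stable subgroup of $M$ contains such an $O$, namely its normal core. By compactness, $M=(\bigcap O)L$, and $\bigcap O\le N$ by (N2).
\end{proof}

\section{Outline of the proof of the Main Theorem}

Three steps remain.
\begin{enumerate}
\item The hypothesis on the type provides a remote root. Together with Proposition~\ref{prop:orbit}, this proves part~2 and shows that $U_h$ is not closed.
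\item We find two nested remote roots whose walls are crossed by no common wall.
\item If $U_h\cap U_{h^{-1}}$ were trivial, the nub would be abelian. An element of the nub that fixes a chamber would then fix its whole orbit. By step~2, some non-trivial element would fix arbitrarily large balls of the building deep inside a half-apartment. A conjugate of that element is contracted by both $h$ and $h^{-1}$.
\end{enumerate}

\section{Proof of the Main Theorem}

We keep the notation of Section~\ref{sec:nub}, and assume that the Weyl group $W$ is irreducible and neither finite nor affine.

We identify roots with unit vectors in the geometric representation $V$ of $W$, with invariant form $(\cdot,\cdot)$. Two roots $\alpha,\beta$ \textbf{cross} if all four sets $\pm\alpha\cap\pm\beta$ are non-empty. The following facts are standard; see \cite{AB,Kr}.
\begin{itemize}
\item The roots $\alpha,\beta$ cross if and only if $|(\alpha,\beta)|<1$. The products of crossing roots form a finite set $\mathcal C$.
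\item One of $\alpha,\beta$ contains the other if and only if $(\alpha,\beta)\ge1$.
\item Every proper $W$-invariant subspace of $V$ lies in the radical of the form.
\end{itemize}

\begin{lemma}[existence of remote roots]\label{lem:remote}
There are a remote root $\gamma$ and a root $\beta\supseteq\gamma$ with $(\gamma,\beta)>1$.
\end{lemma}

\begin{proof}
We use the hyperbolic configuration of \cite[Section~5]{BRR}, which is derived from \cite[Theorem~14]{CR}. It consists of three pairwise disjoint roots $\alpha_-,\alpha_+,-\gamma$ such that the two ends of $l$ lie in the interiors of $\alpha_-$ and $\alpha_+$ respectively. A periodic root that contains one end of $l$ contains all of $l$, so $\alpha_-$ and $\alpha_+$ are not periodic. Hence they are transverse, and $\gamma\supseteq\alpha_-\cup\alpha_+$ is remote.

The root $\varepsilon=r_{\alpha_-}\alpha_+$ is contained in $\alpha_-$, hence in $\gamma$, and
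\[
(\varepsilon,\gamma)=(\alpha_+,\gamma)-2(\alpha_-,\alpha_+)(\alpha_-,\gamma)\ge3 .
\]
Take $\beta=-r_\gamma\varepsilon$.
\end{proof}

Part~2 of the Main Theorem now follows from Proposition~\ref{prop:orbit}.

The next lemma provides strongly separated walls, a notion familiar from $\mathsf{CAT}(0)$ cube complexes \cite{CS}. We give a direct proof.

\begin{lemma}[strongly separated walls]\label{lem:sep}
Let $\gamma$ be as in Lemma~\ref{lem:remote}. There is a root $\gamma'\supseteq\gamma$ such that no root crosses both $\gamma$ and $\gamma'$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of roots $\beta\supseteq\gamma$ with $(\gamma,\beta)>1$. For $\beta\in\mathcal R$, let $V(\beta)$ be the span of the roots that cross both $\gamma$ and $\beta$. A root crossing two nested roots crosses every root between them. Hence $V(\beta')\subseteq V(\beta)$ whenever $\beta\subseteq\beta'$.

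Given $\beta\in\mathcal R$, write $(\gamma,\beta)=\cosh\theta$ with $\theta>0$. Define vectors $\beta_j$, $j\in\Z$, by
\[
\beta_0=\gamma,\qquad \beta_1=\beta,\qquad \beta_{j+1}+\beta_{j-1}=2\cosh\theta\cdot\beta_j .
\]
Then $(\beta_i,\beta_j)=\cosh((i-j)\theta)$ and $\beta_{j+1}=-r_{\beta_j}\beta_{j-1}$. So the $\beta_j$ form a strictly increasing chain of roots. If $\delta$ crosses $\gamma$ and $\beta_k$, the numbers $(\delta,\beta_j)$ for $0\le j\le k$ lie in $\mathcal C$ and satisfy the same recurrence. There are only finitely many possible initial values, and each non-zero solution takes infinitely many values for $j\ge0$. So, for large $k$, the space $V(\beta_k)$ is orthogonal to $\gamma$ and $\beta$.

Now choose $\beta\in\mathcal R$ with $\dim V(\beta)$ minimal. Applying the last paragraph to any $\beta'\in\mathcal R$ containing $\beta$, we find that $V(\beta)$ is orthogonal to $\gamma$ and $\beta'$. We claim that $\gamma'=\beta$ is as required. Suppose that a root $\delta$ crosses both $\gamma$ and $\beta$. The element $t=r_\beta r_\gamma$ fixes $\delta$ and maps $\beta_j$ to $\beta_{j+2}$. Write $\beta_j=e^{j\theta}v+e^{-j\theta}v'$; then $(\gamma,v')=1/2$.

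Let $\varepsilon$ be a root with $(\varepsilon,v')>0$. Then $(\varepsilon,\beta_j)\to+\infty$ as $j\to-\infty$. Since $\bigcap_j\beta_j=\varnothing$, it follows that $\varepsilon\supseteq\beta_j$ for all sufficiently negative $j$. For large $k$, the root $t^k\varepsilon$ therefore contains $\beta$ and belongs to $\mathcal R$. Hence $(\delta,\varepsilon)=(\delta,t^k\varepsilon)=0$.

So $\delta$ is orthogonal to the set $\Psi$ of roots $\varepsilon$ with $(\varepsilon,v')\ne0$. The span of $\Psi$ is $W$-invariant, because a reflection $r_\eta$ either has $\eta\in\Psi$ or fixes $v'$. This span contains $\gamma$, so it equals $V$. We obtain $(\delta,\delta)=0$, a contradiction.
\end{proof}

\begin{proposition}[opposite contraction groups meet]\label{prop:homo}
The group $U_h\cap U_{h^{-1}}$ is not trivial.
\end{proposition}

\begin{proof}
Suppose that it is trivial, and put $N=\nub(h)$. By (N1), the groups $U_h\cap N$ and $U_{h^{-1}}\cap N$ are dense normal subgroups of $N$. They intersect trivially, so they commute and $N$ is abelian. (This observation goes back to \cite{Wi}.)

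Take $\gamma\subseteq\gamma'$ as in Lemma~\ref{lem:sep}. Both roots are remote, and
\begin{itemize}
\item[$(*)$] no wall separates both two chambers of $\gamma$ and two chambers of $-\gamma'$.
\end{itemize}
Let $k$ be large. Then $w^k$ moves a given panel of $\A$ on $\partial\gamma'$ into $\gamma$, so the wall of $w^k\gamma'$ separates two chambers of $\gamma$. Moreover, $w^k\gamma'$ contains a given chamber of $-\gamma'$. By $(*)$ it contains all of $-\gamma'$.

By thickness, some apartment $\A'\neq\A$ contains $w^k\gamma'$, and hence contains $\Omega$. Proposition~\ref{prop:orbit} gives $x\in N$ with $x\A=\A'$. Then $x\ne e$, and $x$ fixes $-\gamma'$ by (B1). Since $N$ is abelian, $x$ fixes every chamber in the set
\[
N\cdot(-\gamma')=\Fix(\Omega)\cdot(-\gamma').
\]

Suppose that the ball of gallery radius $r$ in $\A$ about a chamber $d$ lies in $-\gamma'$. We claim that $x$ fixes the ball of radius $r$ about $d$ in $X$. It suffices to show, by induction on $i\le r$, that each chamber at distance $i$ from $d$ can be moved by $\Fix(\Omega)$ to a chamber of $\A$ at distance at most $i$ from $d$.

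Let $i<r$. Suppose that $g\in\Fix(\Omega)$ does this for $d'$, and that $d''$ is adjacent to $d'$. Let $P$ be the panel containing $gd'$ and $gd''$. The two chambers of $P\cap\A$ are within distance $i+1$ of $d$, so they lie in $-\gamma'$. By $(*)$, their wall bounds a root $\varepsilon\supseteq\gamma\supseteq\Omega$. By (B2), some element of $\Fix(\varepsilon)$ moves $gd''$ into $P\cap\A$. This proves the claim.

Let $y$ be the conjugate of $x$ by an element of $G$ that induces $r_{\gamma'}$ on $\A$. Then $y$ fixes the ball of radius $r$ in $X$ about a chamber of $\A$ whenever the corresponding ball in $\A$ lies in $\gamma'$. Fix $c\in\A$ and $r$. Since $\gamma'$ is remote, this condition holds for the ball about $n^kc$ once $|k|$ is large. Thus $n^{-k}yn^k\to e$ as $|k|\to\infty$. So $e\ne y\in U_n\cap U_{n^{-1}}=U_h\cap U_{h^{-1}}$, a contradiction.
\end{proof}

This completes the proof of the Main Theorem.

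\section{The case of an affine Weyl group or a disconnected diagram}

Recall that contraction groups in topological subgroups of a general linear group over a local field are closed \cite[Section~6]{BRR}.

\subsection{Rank at least three}

\begin{proposition}[affine buildings]\label{prop:affine}
Let $X$ be an irreducible affine building of rank at least three that admits a strongly transitive group. Then all contraction groups in all subgroups of $\Aut(X)$ are closed.
\end{proposition}

\begin{proof}
The group $\Aut(X)$ acts cocompactly on $X$ and transitively on the chambers at infinity. By \cite[Corollary~E]{CM}, it follows that $X$ is the Bruhat--Tits building of a simple algebraic group over a local field. The group $G^+$ generated by the root groups at infinity is linear over that field, strongly transitive, and closed and normal in $\Aut(X)$. By Lemma~\ref{lem:reduce}, a hyperbolic element of $\Aut(X)$ has the same contraction group as some $n\in G^+$. Since $\Aut(X)/G^+$ is compact, $U_n$ lies in $G^+$. It is therefore closed. Contraction groups in a subgroup are obtained by intersecting with that subgroup.
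\end{proof}

\subsection{Rank two}

We now prove Theorem~\ref{thm:rank2}. Passing to a positive power of $h$, or to an open subgroup of finite index, does not change $U_h$. So we may assume that the Kac--Moody group $G$ is simply connected.

The building $X$ is a $(q+1)$-regular tree. Let $x_i$, $i\in\Z$, be the vertices of the standard apartment $\A$, and let $\xi_\pm$ be its ends. Let $\alpha_i$ be the root $(\xi_-,x_i]$, let $R_i=\{u_i(t):t\in\F_q\}$ be its root group, and let $R_i^-$ be the opposite root group. We choose the numbering so that the simple roots are $-\alpha_0$ and $\alpha_1$, with $\langle\alpha_0,\alpha_1^\vee\rangle=a$ and $\langle\alpha_1,\alpha_0^\vee\rangle=b$.

Condition (ii) says that there are automorphisms $\sigma,\tau$ of $\F_q$ such that
\begin{equation}\label{eq:st}
\lambda^a=\sigma(\lambda)\tau(\lambda),\qquad \lambda^b=\sigma^{-1}(\lambda)\tau^{-1}(\lambda)\qquad(\lambda\in\F_q^\times).
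\end{equation}

We recall the commutation relations; compare \cite{Mo}.

\begin{lemma}[commutation relations]\label{lem:comm}
If \textup{(i)} holds, all the groups $R_i$ commute. If $b=1$ and $a\ge5$, then $[u_{i-1}(s),u_{i+1}(t)]=u_i(\pm ast)$ for even $i$, and all other pairs $R_i,R_j$ commute.
\end{lemma}

\begin{proof}
The groups $R_i$ and $R_j$ commute unless $\alpha_i+\alpha_j$ is a root. Such a root is real, and it is longer than $\alpha_i$ and $\alpha_j$ because these have positive inner product. The squared length of a root of even index is $a/b$ times that of a root of odd index. So $i$ and $j$ are odd and distinct, and $a/b=2+\langle\alpha_i,\alpha_j^\vee\rangle$. The last term is at least $ab-2$; when $ab>4$, equality requires $|i-j|=2$. Hence $b=1$, and $|i-j|=2$ if $a\ge5$. Conversely, if $b=1$ then $\alpha_{i-1}+\alpha_{i+1}=\alpha_i$ for even $i$.

When $\alpha_i+\alpha_j$ is a root, all other positive combinations of $\alpha_i$ and $\alpha_j$ are too long to be roots. The $\alpha_i$-string through $\alpha_j$ has $a-1$ roots below $\alpha_j$, so the structure constant is $\pm a$.
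\end{proof}

\begin{proposition}[the linear cases]\label{prop:linear}
If \textup{(i)} and \textup{(ii)} hold, or if $(a,b)=(4,1)$, then $\overline G$ is linear over a local field.
\end{proposition}

\begin{proof}
Assume (i) and \eqref{eq:st}, and put $\theta=\sigma\tau^{-1}$. Let $D$ be the division ring of skew Laurent series over $\F_q$ in a variable $\pi$, with $\pi\lambda=\theta(\lambda)\pi$. It has finite dimension over its centre, which is a local field.

Let $T$ be the torus of $G$, and let $G_j=T\langle R_j,R_j^-\rangle$ for $j=0,1$. The Weyl group acts freely on the roots. So Tits' presentation \cite{Ti87} amounts to saying that $G$ is the quotient of $G_0*_TG_1$ by the commutation relations. By Lemma~\ref{lem:comm}, these relations say that the $R_i$ commute and that the $R_i^-$ commute.

Map the two copies $\langle R_j,R_j^-\rangle$ of $\SL_2(\F_q)$ to $\GL_2(D)$ by $g\mapsto g$ for $j=0$, and by $g\mapsto d\,\sigma(g)\,d^{-1}$ for $j=1$, where $d=\diag(1,\pi^{-1})$. In terms of elementary matrices,
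\begin{align*}
u_0(t)&\mapsto e_{12}(t), & \alpha_0^\vee(\lambda)&\mapsto\diag(\lambda,\lambda^{-1}),\\
u_1(t)&\mapsto e_{12}(\sigma(t)\pi), & \alpha_1^\vee(\lambda)&\mapsto\diag(\sigma(\lambda),\tau(\lambda)^{-1}).
\end{align*}
The two diagonal matrices commute. The second conjugates $e_{12}(t)$ to $e_{12}(\sigma(\lambda)\tau(\lambda)t)=e_{12}(\lambda^at)$. The first conjugates $e_{12}(\sigma(t)\pi)$ to $e_{12}(\lambda\theta(\lambda)\sigma(t)\pi)=e_{12}(\sigma(\lambda^bt)\pi)$. They act on the opposite root groups by the inverse characters. We thus obtain a homomorphism defined on $G_0*_TG_1$. It maps $R_i$ onto $e_{12}(\F_q\pi^i)$ and $R_i^-$ onto $e_{21}(\F_q\pi^{-i})$, so it factors through $G$.

The standard Borel subgroup of $G$ then fixes an edge of the Bruhat--Tits tree of $\GL_2(D)$. Each of the two standard minimal parabolic subgroups fixes one endpoint of that edge, and is transitive on the $q+1$ edges there. The resulting equivariant map from $X$ to the Bruhat--Tits tree is a covering, hence an isomorphism. So $\overline G$ is a closed subgroup of $\mathrm{PGL}_2(D)$.

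Now let $(a,b)=(4,1)$. If $p=2$, then (i) and (ii) hold with $r=s=1$. If $p$ is odd, we use the standard realization of type $A_2^{(2)}$ as a twisted loop group; see \cite[Chapter~8]{Kac} and \cite{Ti85}. It maps $G$ to the quasi-split group $\mathrm{SU}_3$ of the ramified extension $\F_q(\!(t)\!)/\F_q(\!(t^2)\!)$, taking root groups to affine root groups. The Bruhat--Tits tree of that group is $(q+1)$-regular, and the same covering argument applies.
\end{proof}

We turn to the converse. Let $h\in G$ stabilize $\A$ and map $x_i$ to $x_{i+2}$. By strong transitivity and Lemma~\ref{lem:reduce}, the contraction group of any hyperbolic element of $\overline G$ is conjugate to $U_h$.

Let $E_i$ be the closure of $\langle R_j:j\ge i\rangle$, and put $E=\bigcup_iE_i$. Property (FPRS) \cite[Proposition~4]{CR} shows that the groups $E_i$ tend to $\{e\}$ as $i\to+\infty$. Hence $E\le U_h$. Each $x\in E$ is uniquely a convergent product $\prod_{j\ge i}u_j(t_j)$, and we call the $t_j$ its \textbf{coordinates}. The group $E$ is transitive on $\partial X\setminus\{\xi_-\}$, and the stabilizer of $x_i$ in $E$ is $E_i$.

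\emph{For the rest of this subsection, assume that $U_h$ is closed.} The stabilizers of $\xi_-$ and $\xi_+$ are $P_h$ and $P_{h^{-1}}$ \cite[Section~3]{BRR}. By (N1), $U_h\cap P_{h^{-1}}$ is trivial. Therefore $U_h=E$, and this closed group acts simply transitively on $\partial X\setminus\{\xi_-\}$ and is normal in the stabilizer of $\xi_-$. In other words, the conjugates of $E$ are the root groups of a Moufang set on $\partial X$, as in \cite{CDM}.

\begin{proposition}[commuting root groups]\label{prop:abelian}
If \textup{(i)} holds, then \textup{(ii)} holds.
\end{proposition}

\begin{proof}
The group $E$ is abelian. We use \cite[Theorem~1.1 and the list following it]{CG}: if the boundary of a thick, locally finite tree is a Moufang set with closed abelian root groups, then the tree is the Bruhat--Tits tree of a simple algebraic group of rank one over a local field, and the root groups generate the image of that group. The group is either $\SL_2(D)$, for a division algebra $D$ of finite dimension over a local field, or a quaternionic unitary group whose tree is not regular.

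Since $X$ is regular, we are in the first case. Let $\mathfrak p$ be the maximal ideal of the valuation ring of $D$. As $E$ is a contraction group, it contains the unipotent subgroup of $\SL_2(D)$ at $\xi_-$; both are simply transitive, so they are equal. We may thus identify $E$ with $(D,+)$ so that $u_0(1)=1$ and $E_i=\mathfrak p^i$.

For $y\in E\setminus\{0\}$, let $\mu_y$ be the unique element of $E^-yE^-$ that interchanges $\xi_-$ and $\xi_+$, where $E^-=U_{h^{-1}}$. A calculation in $\SL_2(D)$ shows that $\mu_y\mu_z^{-1}$ acts on $E$ by $x\mapsto yz^{-1}xz^{-1}y$. On the other hand, for $y=u_j(\lambda)$ and $z=u_j(1)$ this element is $\alpha_j^\vee(\lambda)$, which maps $u_i(t)$ to $u_i(\lambda^{\langle\alpha_i,\alpha_j^\vee\rangle}t)$.

Put $\pi=u_1(1)$, and let $\theta$ be the automorphism of the residue field induced by $x\mapsto\pi x\pi^{-1}$. Define additive bijections $\iota,\sigma$ from $\F_q$ to the residue field by
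\[
u_0(t)\equiv\iota(t)\pmod{\mathfrak p},\qquad u_1(t)\equiv\sigma(t)\pi\pmod{\mathfrak p^2}.
\]
Comparing the two descriptions for $i,j\in\{0,1\}$ gives
\begin{align*}
\iota(\lambda^2t)&=\iota(\lambda)^2\iota(t), & \sigma(\lambda^2t)&=\sigma(\lambda)^2\sigma(t),\\
\iota(\lambda^a)&=\sigma(\lambda)\cdot\theta^{-1}\sigma(\lambda), & \sigma(\lambda^b)&=\iota(\lambda)\cdot\theta\iota(\lambda).
\end{align*}
Every element of $\F_q$ is a sum of two squares, and $\iota(1)=\sigma(1)=1$. So the first line shows that $\iota$ and $\sigma$ are field isomorphisms. Identify the residue field with $\F_q$ through $\iota$. The second line is then \eqref{eq:st}, with $\tau=\theta^{-1}\sigma$.
\end{proof}

\begin{proposition}[non-commuting root groups]\label{prop:nonabelian}
It is impossible that $b=1$, $a\ge5$ and $p\nmid a$.
\end{proposition}

\begin{proof}
Suppose otherwise. Let $Z^+\le E$ be the subgroup of elements whose odd coordinates vanish, and let $Z^-\le E^-$ be its analogue. Let $L$ be the fixator of $\A$ in $\overline G$. It normalizes $E$ and each $E_i$. By Lemma~\ref{lem:comm}, $Z^+$ is central in $E$. Moreover, if $x,y\in E$ have coordinates $(s_j)$ and $(t_j)$, then for even $i$ the $i$-th coordinate of $[x,y]$ is
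\[
\pm a\,(s_{i-1}t_{i+1}-s_{i+1}t_{i-1}).
\]

\emph{Step 1: $L$ normalizes $R_i$ and $R_i^-$ for even $i$.} Let $g\in L$, let $j$ be odd, and let $x\in gR_jg^{-1}\le E_j$. Suppose that $x$ has a non-zero coordinate of odd index $k>j$. The element $y=gu_{k+2}(1)g^{-1}$ lies in $E_{k+2}\setminus E_{k+3}$. So the coordinate of $[x,y]$ of index $k+1$ is non-zero. This is absurd, because $R_j$ and $R_{k+2}$ commute. Hence $gR_jg^{-1}\le R_jZ^+$. It follows that $g$ normalizes $R_i=[R_{i-1},R_{i+1}]$ for even $i$. The same holds for $R_i^-$ by symmetry.

\emph{Step 2: the subtrees $Y^+=Z^+\A$ and $Y^-=Z^-\A$ coincide.} Every element of $G$ that reflects $\A$ interchanges $Y^+$ and $Y^-$. We show by induction on $r$ that they have the same vertices within distance $r$ of $\A$. Let $y\in Y^+$ be at distance $r\ge1$ from $\A$, with projection $x_i$. Then $i$ is even, and $y=uy'$ with $e\ne u\in R_i$ and $y'\in Y^+$. Here $y'$ belongs to the set $\Sigma$ of vertices at distance $r$ from $x_i$ in the direction of $x_{i+1}$. All of $\Sigma$ lies within distance $r-1$ of $\A$.

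Write $u=v\mu v'$, where $v,v'\in R_i^-$ and $\mu$ reflects $\A$. The element $v'$ preserves $\Sigma$ and $Y^-$. By induction, $y'\in Y^-$, so $v'y'\in Y^-\cap\Sigma$. By induction again, $v'y'\in Y^+$. Hence $y=v\mu v'y'\in Y^-$. The other inclusion is symmetric.

\emph{Step 3.} Let $H$ be the closure of $\langle Z^+,Z^-\rangle$. It preserves $Y:=Y^+=Y^-$. It is topologically generated by the four finite groups $R_0,R_0^-,R_2,R_2^-$. By Step~1, the group $C$ of elements of $H\cap L$ that centralize $H$ is therefore open in $H\cap L$.

For $k\ge1$, let $Z_k^\pm$ be the fixator of the segment $[x_{-k},x_k]$ in $Z^\pm$, and let $g\in Z_k^-Z_k^+$. Since $g$ fixes this segment and preserves $Y$, there is $z\in Z_k^+$ with $g\xi_+=z\xi_+$. Likewise there is $z'\in Z_k^-$ with $z^{-1}g\xi_-=z'\xi_-$. Then $z'^{-1}z^{-1}g\in H\cap L$. The groups $Z_k^\pm$ tend to $\{e\}$, so this element lies in $C$ once $k$ is large, independently of $g$. For such $k$ we have
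\[
Z_k^-Z_k^+\subseteq Z_k^+Z_k^-C .
\]
The product of the two abelian groups $Z_k^+$ and $Z_k^-C$ is thus a group. By It\^o's theorem \cite{It}, it is metabelian.

However, the group generated by the positive root groups acts faithfully on $X$, and it is the free product of $\langle R_i:i\ge1\rangle$ and $\langle R_i^-:i\le0\rangle$ \cite{Ti86}. So $\langle Z_k^+,Z_k^-\rangle$ contains $(R_{2k}\times R_{2k+2})*R_{-2k}^-$, which has a non-abelian free subgroup. This is a contradiction.
\end{proof}

If (i) fails and $(a,b)\ne(4,1)$, then $b=1$, $a\ge5$ and $p\nmid a$. Propositions~\ref{prop:linear}, \ref{prop:abelian} and~\ref{prop:nonabelian} therefore prove Theorem~\ref{thm:rank2}.

\subsection{Disconnected diagrams}

\begin{proof}[Proof of Corollary~\ref{cor:KM}]
The root groups belonging to one component of the diagram act trivially on the other factors of the building. All root groups together generate a subgroup of finite index. So $\overline G$ has an open subgroup of finite index that is the direct product of the completions attached to the components. A power of $h$ lies in this product, and its contraction group is the product of the contraction groups of its coordinates. Topologically periodic coordinates contribute trivial factors. The other coordinates are covered by Theorem~\ref{thm:main}, Proposition~\ref{prop:affine} and Theorem~\ref{thm:rank2}.
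\end{proof}

\section{The case of weaker transitivity}\label{sec:quad}

Chamber-transitivity cannot replace strong transitivity in the Main Theorem, since a chamber-transitive group may be discrete. The following is the closest we can come to Weyl-transitivity.

\begin{proposition}[quadruples suffice]
Let $X$ be as in the Main Theorem, and let $G\le\Aut(X)$ be closed. Assume that the restriction of any isomorphism between apartments to any four chambers is induced by an element of $G$. Then $U_h$ is not closed for any $h\in G$ that is not topologically periodic.
\end{proposition}

\begin{proof}
Take $l,\A,w$ as in Lemma~\ref{lem:reduce}; their construction uses no transitivity. Let $K$ be the fixator of $l$ in $G$. If an isomorphism between apartments containing $l$ fixes $l$ pointwise, then its restriction to any two chambers is induced by an element of $K$. Indeed, add two chambers containing $l(t)$ and $l(-t)$, apply the assumption, and let $t\to\infty$.

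By Lemma~\ref{lem:remote} there is a remote root $\gamma$. Let $d\in-\gamma$ be adjacent to a chamber of $\gamma$. Suppose that $\nub(h)$ is trivial. By (N2), some open, normal, $h$-stable subgroup $O$ of $K$ fixes $d$, and hence fixes each $h^kd$. The isomorphism $w^kh^{-k}\colon h^k\A\to\A$ fixes $l$, so $w^kd\in Kh^kd$. As $O$ is normal, it fixes each $w^kd$.

The group $K/O$ is finite. So infinitely many of the chambers $w^kd$ have the same stabilizer in $K$. Since $\gamma$ is remote, we can find two of them, $w^id$ and $w^jd$, with $w^id\in w^j\gamma$. By thickness, some apartment contains $w^j\gamma$ but not $w^jd$. The isomorphism from $\A$ onto it that fixes $w^j\gamma$ fixes $l$ and $w^id$, but moves $w^jd$. Some element of $K$ does the same, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} P.~Abramenko, K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Math. 248, Springer, 2008.

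\bibitem{BPR} U.~Baumgartner, J.~Parkinson, J.~Ramagge, Scale and tidy subgroups for Weyl-transitive automorphism groups of buildings, arXiv:1710.07881.

\bibitem{BRR} U.~Baumgartner, J.~Ramagge, B.~R\'emy, Contraction groups in complete Kac--Moody groups, \emph{Groups Geom. Dyn.} 2 (2008), 337--352.

\bibitem{BW} U.~Baumgartner, G.~A. Willis, Contraction groups and scales of automorphisms of totally disconnected locally compact groups, \emph{Israel J. Math.} 142 (2004), 221--248.

\bibitem{Bi} S.~Bischof, RGD-systems over $\F_2$, arXiv:2407.15503.

\bibitem{BM} S.~Bischof, T.~Marquis, Describing the nub in maximal Kac--Moody groups, arXiv:2508.15506.

\bibitem{CDM} P.-E. Caprace, T.~De Medts, Trees, contraction groups, and Moufang sets, \emph{Duke Math. J.} 162 (2013), 2413--2449.

\bibitem{CG} P.-E. Caprace, M.~Gr\"uninger, Boundary Moufang trees with abelian root groups of characteristic $p$, arXiv:1406.5940.

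\bibitem{CM} P.-E. Caprace, N.~Monod, An indiscrete Bieberbach theorem: from amenable CAT(0) groups to Tits buildings, \emph{J. \'Ec. polytech. Math.} 2 (2015), 333--383.

\bibitem{CR} P.-E. Caprace, B.~R\'emy, Simplicity and superrigidity of twin building lattices, \emph{Invent. Math.} 176 (2009), 169--221.

\bibitem{CS} P.-E. Caprace, M.~Sageev, Rank rigidity for CAT(0) cube complexes, \emph{Geom. Funct. Anal.} 21 (2011), 851--891.

\bibitem{It} N.~It\^o, \"Uber das Produkt von zwei abelschen Gruppen, \emph{Math. Z.} 62 (1955), 400--401.

\bibitem{Kac} V.~G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kr} D.~Krammer, The conjugacy problem for Coxeter groups, \emph{Groups Geom. Dyn.} 3 (2009), 71--171.

\bibitem{Ma14} T.~Marquis, Abstract simplicity of locally compact Kac--Moody groups, \emph{Compos. Math.} 150 (2014), 713--728.

\bibitem{Ma19} T.~Marquis, Around the Lie correspondence for complete Kac--Moody groups and Gabber--Kac simplicity, arXiv:1509.01976.

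\bibitem{Mo} J.~Morita, Commutator relations in Kac--Moody groups, \emph{Proc. Japan Acad. Ser. A} 63 (1987), 21--22.

\bibitem{Ti85} J.~Tits, Groups and group functors attached to Kac--Moody data, in \emph{Arbeitstagung Bonn 1984}, Lecture Notes in Math. 1111, Springer, 1985, 193--223.

\bibitem{Ti86} J.~Tits, Ensembles ordonn\'es, immeubles et sommes amalgam\'ees, \emph{Bull. Soc. Math. Belg. S\'er. A} 38 (1986), 367--387.

\bibitem{Ti87} J.~Tits, Uniqueness and presentation of Kac--Moody groups over fields, \emph{J. Algebra} 105 (1987), 542--573.

\bibitem{Wi} G.~A. Willis, The nub of an automorphism of a totally disconnected, locally compact group, \emph{Ergodic Theory Dynam. Systems} 34 (2014), 1365--1394.

\end{thebibliography}

\end{document}
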